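\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{Corx}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\mc}{m_{\mathrm{cusp}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ind}{c-Ind}

\title[Cusp forms in the $S_5$-packet of $E_8$]{Cusp Forms in the $S_5$-Packet of $E_8$
and Unbounded Cuspidal Multiplicities for Groups of Type $E_n$}
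\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on the split, simply connected groups of type $E_n$ over an arbitrary
number field.
\begin{enumerate}
\item For $E_8$, the Eisenstein residue with Arthur parameter $E_8(a_7)$ is nearly equivalent
to cuspidal representations, and their multiplicities in the cuspidal spectrum are unbounded.
\item For $E_6$ and $E_7$, the multiplicities in the cuspidal spectrum are also unbounded.
\end{enumerate}
Part I contains the background and the local results, and Part II the global arguments.
The first result uses the stable trace formula and Arthur's classification for even orthogonal
groups. The second uses neither.
\end{abstract}

\maketitle

\section*{Introduction}

Halawi and Segal \cite{HS} studied the poles and residues of the degenerate Eisenstein series
on the split, simply connected groups of type $E_n$, and attached an Arthur parameter $\psi$ to
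each square-integrable residue. By Arthur's conjectures \cite{Ar89}, $\psi$ should govern a
summand $L^2_\psi$ of the whole discrete spectrum, of which residues can reach only the
non-cuspidal part. Two problems that lead beyond residues are pointed out in \cite[\S7.2]{HS}.
One is the structure of $L^2_\psi$ for the orbit $E_8(a_7)$, whose component group is $S_5$.
The other is whether the cuspidal spectrum of $E_7$ has unbounded multiplicities, as that of
$G_2$ does. This paper addresses both.

Let $F$ be a number field with ring of adeles $\A$, and write $\mc(\pi)$ for the multiplicity of
$\pi$ in the cuspidal spectrum. Let $G$ be split of type $E_8$, and let $h$ be the neutral
element of an $\mathfrak{sl}_2$-triple of type $E_8(a_7)$ in the dual Lie algebra. For every
place $v$, let $\pi_v(1)$ be the spherical representation with parameter $h/2$. Then
$\bigotimes_v\pi_v(1)$ is the spherical residue at $s=\frac12$ of the degenerate Eisenstein
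series attached to $P_4$ or $P_5$ in \cite{HS}. At a finite place, $\pi_v(1)$ is one of six
Iwahori-spherical members $\pi_v(\eta)$ of the local packet. They are indexed by the irreducible
representations $\eta\ne\sgn$ of $S_5$ and are defined in Section~\ref{sec:E8}. Arthur's formula
predicts that $\bigotimes_v\pi_v(\eta_v)$ has discrete multiplicity
\begin{equation}\label{eq:AMF}
\frac1{120}\sum_{a\in S_5}\ \prod_v\eta_v(a),
\end{equation}
where $\eta(a)$ denotes a character value. Our main theorem shows that two of these terms are
reflected in the cuspidal spectrum.

\begin{Main}\label{thm:A}
Let $G$ be split of type $E_8$. Fix two finite places $v_0\neq v_1$ of $F$, and let $a=(12)(34)$
or $a=(12345)$. There are a constant $C>0$ and a finite set $Y$ of irreducible representations of
$G(F_{v_0})\times G(F_{v_1})$ with the following property. For every finite set $S$ of other
finite places, and every choice of $\eta_v\neq\sgn$ for $v\in S$, some $\tau\in Y$ satisfies
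\[
\mc\Bigl(\tau\otimes\bigotimes_{v\in S}\pi_v(\eta_v)\otimes
\bigotimes_{v\notin S\cup\{v_0,v_1\}}\pi_v(1)\Bigr)\ \ge\ C\prod_{v\in S}|\eta_v(a)|.
\]
\end{Main}

The $6$-dimensional character of $S_5$ takes the value $-2$ at $(12)(34)$, and no irreducible
character vanishes at both choices of $a$. This gives the following.

\begin{Corx}
The residual representation $\bigotimes_v\pi_v(1)$ of $E_8(\A)$ is nearly equivalent to cuspidal
representations of arbitrarily large multiplicity. In particular, $E_8$ has cuspidal
representations that are non-tempered at almost every place. Each $\pi_v(\eta)$ is a local
component of one of them.
\end{Corx}

\begin{Main}\label{thm:B}
Let $G$ be split and simply connected of type $E_6$ or $E_7$. Then $\mc(\pi)$ is unbounded as
$\pi$ ranges over the cuspidal representations of $G(\A)$.
\end{Main}

The proof of Theorem~\ref{thm:A} transfers the stable discrete spectrum of an endoscopic group
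of type $D_8$ or $A_4\times A_4$ to $E_8$. It has two local ingredients. The first computes the
Iwahori-spherical part of such a transfer in terms of Springer fibers, for every split group and
every residue characteristic. The second uses an element of order $5$ to show that the transfer
always has a tempered constituent. Placing that constituent at $v_1$ forces cuspidality.

The scope of these results is as follows.
\begin{itemize}
\item We do not prove \eqref{eq:AMF}. Its term $a=1$ predicts growth of order $6^{|S|}$, and we
obtain $2^{|S|}$. We also do not identify the components at $v_0$ and $v_1$.
\item Theorem~\ref{thm:A} uses the stable trace formula \cite{Ar03,MW16} and, for $a=(12)(34)$,
the classification \cite{Ar13,AGIKMS}. These works assume the weighted fundamental lemma,
including its twisted form; the split untwisted case is \cite{CL}. Theorem~\ref{thm:A} inherits
whatever remains of that hypothesis and needs no other.
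\item Theorem~\ref{thm:B} is unconditional. We do not claim that its cusp forms lie in the
unipotent packets considered in \cite{HS}.
\end{itemize}

The closest earlier work known to us is the following.
\begin{itemize}
\item For $G_2$, Gan, Gurevich and Jiang \cite{GGJ} constructed the analogous $S_3$-packet and
found unbounded cuspidal multiplicities. They restrict a minimal representation of $Spin_8$, a
method with no known counterpart for $E_8$.
\item The spherical residues with unipotent parameter are constructed in \cite{Mo,Mi,KO,DHO,He}.
These works do not produce cusp forms.
\item The stability of unipotent $L$-packets of $SO_{2n+1}$ is proved in \cite{MW03}. Our local
calculation is built on theorems of Arthur \cite{Ar96} and Hiraga \cite{Hi}. Isolating one
endoscopic group by a test function at one place is a standard device, used for instance in
\cite{Ar96}.
\item The global mechanism behind Theorem~\ref{thm:B} is due to Labesse and Langlands \cite{LL}
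for inner forms of $SL_2$; see also \cite{HiS}. Restriction with multiplicities for quasi-split
groups is studied by Adler and Prasad \cite{AP}.
\end{itemize}

\part{Preliminaries}

\section{Background Theory}

In this section $G$ is any split semisimple group, with split maximal torus $T$, Weyl group $W$
and dual group $\widehat G$. The letter $k$ denotes a finite extension of some $\mathbb Q_p$.

\subsection{Virtual Characters}

A virtual character of $G(k)$ is a finite complex linear combination of irreducible smooth
representations, called its constituents. Let $i_M$ and $r_M$ denote normalized induction and the
normalized Jacquet functor, and put
\[
D=\sum_M(-1)^{\dim Z(M)}\,i_M\circ r_M ,
\]
the sum being over standard Levi subgroups. By \cite{Au}, $D$ is an involution. It sends an
irreducible $\pi$ to $\pm$ an irreducible representation with the same cuspidal support, and it
interchanges the positive and negative obtuse cones of real exponents. For Iwahori-spherical
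$\pi$ the sign is $(-1)^{\operatorname{rank}G}$.

We call $\pi$ \emph{anti-discrete} if $\pm D\pi$ is square-integrable. By Casselman's criterion,
this means that its real exponents along all proper parabolic subgroups lie in the open negative
obtuse cone. The property is therefore unaffected by passing to constituents along an isogeny.

Let $\ip{\,,\,}$ be the elliptic pairing, and let $\cE(G)$ be the span of the elliptic tempered
virtual characters. We use the following facts \cite{Ar93,SS}.
\begin{itemize}
\item The pairing is positive definite on $\cE(G)$, and $\ip{D\Theta,\cdot}=\ip{\Theta,\cdot}$.
Representations with different cuspidal supports are orthogonal.
\item A square-integrable $\delta$ lies in $\cE(G)$. If $\Theta$ is tempered, then
$\ip{\Theta,\delta}$ is the coefficient of $\delta$ in $\Theta$. Consequently the anti-discrete
representations are orthonormal.
\item Each $\Theta$ has a pseudo-coefficient, that is, a cuspidal function $f$ with
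$\tr\pi(f)=\ip{\pi,\Theta}$ for all $\pi$.
\end{itemize}

\subsection{Endoscopic Transfer}

We denote an elliptic endoscopic datum by its group $H$. We call it \emph{split} if its
$L$-group is the subgroup $\widehat H\times W_k$ of $\widehat G\times W_k$, where
$\widehat H=Z_{\widehat G}(s)^0$. Split elliptic data correspond to the conjugacy classes of
elements $s\in\widehat G_{ad}$ with semisimple centralizer, and for them
$\Out(H)=\pi_0(Z_{\widehat G_{ad}}(s))$. We use Whittaker-normalized transfer factors.

Transfer $f\mapsto f^H$ exists, and the fundamental lemma holds for the spherical Hecke algebra
\cite{Wa,Ng,Ha}. Dually, a stable virtual character $\Lambda$ of $H(k)$ has a transfer
$\cT_H\Lambda$, which is a virtual character of $G(k)$. Let $\cE^{st}(H)$ be the stable part of
$\cE(H)$, and put
\[
\iota(H)=|\Out(H)|^{-1}\,\bigl|Z(\widehat H)^{W_k}/Z(\widehat G)\bigr|^{-1}.
\]

\begin{itemize}
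\item[(E1)] \cite[Prop.~3.5, Thms.~6.1, 6.2]{Ar96} The map $\cT_H$ sends $\cE^{st}(H)$ into
$\cE(G)$. The images for different $H$ are orthogonal, and
\[
\sum_H\iota(H)\,\cT_H\cT_H^*=1\quad\text{on }\cE(G).
\]
If $\Out(H)=1$, then $\iota(H)\cT_H^*\cT_H=1$. A pseudo-coefficient of $\Theta$ transfers to one
of $\cT_H^*\Theta$. A function killed by all stable tempered virtual characters has vanishing
stable orbital integrals.

\item[(E2)] \cite{Hi}, \cite[Appendix~C]{Xu} The involution $D$ preserves stability, and
$D\cT_H=\cT_HD$. The virtual character $r_M\cT_H\Lambda$ is a sum of transfers to $M$ of virtual
characters $r_{M'}\Lambda$. Here $M'$ is a Levi subgroup of $H$ that is an endoscopic group of
$M$ attached to a conjugate of $s$. For $M=T$ this sum is empty unless $H$ is split, in which case
\[
r_T\cT_H\Lambda=\sum_{w\in W,\ w\Phi_H^+\subset\Phi_G^+}w\cdot r_T\Lambda .
\]
\end{itemize}

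\subsection{Iwahori-Spherical Discrete Series}

Real elements $\lambda$ of the dual Cartan subalgebra correspond to positive unramified
characters $[\lambda]$ of $T(k)$. An irreducible subquotient of $i_T[\lambda]$ will be called
\emph{real}, with parameter $\lambda$.

Let $\cO$ be a distinguished nilpotent orbit of $\widehat G$, and let $e\in\cO$ and $h$ belong to
an $\mathfrak{sl}_2$-triple. By Mal'cev's theorem, the conjugacy class of $h$ determines $\cO$.
The centralizer $A_\cO$ of the triple in $\widehat G_{ad}$ is a product of symmetric groups. An
irreducible representation of $A_\cO$ is of \emph{Springer type} if it occurs in the cohomology of
the Springer fiber of $e$. Let $\cB(\lambda)$ be the variety of Borel subalgebras containing $e$
and $h$ for which $h/2$ has image $\lambda$ in the abstract Cartan subalgebra.

\begin{itemize}
\item[(K1)] \cite[Thm.~5.5]{EM}, \cite{Lu} The virtual characters $r_T\pi$, for $\pi$ real and
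irreducible, are linearly independent. The same holds for Levi subgroups. If $\widehat G$ is
simply connected, it holds for the set of all Iwahori-spherical irreducible $\pi$.

\item[(K2)] \cite{KL,Re,DLP} The parameter of a real tempered representation is half the neutral
element of an $\mathfrak{sl}_2$-triple. The real tempered representations with parameter $h/2$ are
square-integrable. They are the representations $\delta(\cO,\eta)$, with $\eta$ of Springer type,
and for $a\in A_\cO$
\[
\sum_\eta\eta(a)\,r_T\delta(\cO,\eta)=\sum_\lambda\chi\bigl(\cB(\lambda)^a\bigr)\,[\lambda],
\]
where $\chi$ is the Euler characteristic. The representation $\pm D\delta(\cO,1)$ is spherical.
\end{itemize}
The formula in (K2) is the Lefschetz formula applied to the weight spaces of the standard module.

\subsection{The Trace Formula}\label{ss:TF}

Let $G$ be defined over $F$. The discrete part $I^G_{disc}$ of the trace formula is the character
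of the discrete spectrum plus additional terms. These terms involve only constituents of
representations unitarily induced from the discrete spectra of proper Levi subgroups. One has
\[
I^G_{disc}(f)=\sum_H\iota_F(H)\,S^H_{disc}(f^H).
\]
The sum is over global elliptic endoscopic data, each $S^H_{disc}$ is stable, $\iota_F(H)>0$ and
$\iota_F(G)=1$. The identity holds separately for each infinitesimal character and each family of
Satake parameters outside a finite set of places. Once these are fixed, finitely many
representations contribute for a given $K$-finite $f$. See \cite{Ar03}, \cite[\S3.3]{Ar13} and
\cite[Ch.~X]{MW16}.

If $\pi$ has a tempered local component, then its isotypic component in the discrete spectrum is
cuspidal \cite[Prop.~4.10]{Cl}.

\section{The Group of Type $E_8$}\label{sec:E8}

Let $G$ be of type $E_8$. The group $\widehat G$ is adjoint and has connected semisimple
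centralizers. Hence all elliptic endoscopic data are split and have $\Out(H)=1$, and they are the
same over $F$ as over its completions.

Let $\cO=E_8(a_7)$. Then $A_\cO=S_5$, and all $\eta\ne\sgn$ are of Springer type
\cite[Ch.~13]{Ca}. Put
\[
\pi(\eta)=D\delta(\cO,\eta).
\]
Let $H_a$ be the endoscopic group with $\widehat H_a=Z_{\widehat G}(a)$. For our two choices of
$a$, the orbit $\cO$ meets the Lie algebra of $\widehat H_a$ in a single orbit $\cO_a$
\cite[\S4]{So}. The table gives this orbit and the character values at $a$.
\[
\begin{array}{|c|c|c|ccccccc|}\hline
a&H_a&\cO_a&1&\sgn&4&4'&5&5'&6\\ \hline
(12)(34)&D_8&(7,5,3,1)&1&1&0&0&1&1&-2\\
(12345)&A_4\times A_4&\text{regular}&1&1&-1&-1&0&0&1\\ \hline
\end{array}
\]
In the first row $H_a$ is a half-spin group. Its center is the image of the kernel of
$Spin_{16}\to SO_{16}$.

We write $H=H_a$, and $Z_H$ for its center. Let $\sigma(1)=D\delta(\cO_a,1)$ be the spherical
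representation of $H(k)$ with parameter $h/2$. Let $c(\Lambda)$ be the coefficient of $\sigma(1)$
in a virtual character $\Lambda$.

\section{Local Results}

The statements of this section are proved in Appendix~\ref{app}.

\subsection{Arbitrary Split Groups}

Let $\pr$ be the orthogonal projection of $\cE(G)$ onto $\cE^{st}(G)$. Suppose that $H$ is split
and elliptic, and that $\cO_H$ is a nilpotent orbit of $\widehat H$ contained in a distinguished
orbit $\cO$. Then $\cO_H$ is distinguished. The element $s$ centralizes a triple for $\cO_H$, and
so defines a conjugacy class $a(\cO_H)$ in $A_\cO$.

\begin{Prop}\label{prop:stable}
Let $G$ be split and semisimple over $k$. Let $\cO,\cO'$ be distinguished orbits, and let
$\eta,\eta'$ be of Springer type.
\begin{enumerate}
\item The number $\ip{\pr\delta(\cO,\eta),\delta(\cO',\eta')}$ equals
$\dim\eta\,\dim\eta'/|A_\cO|$ if $\cO=\cO'$, and is zero otherwise.
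\item If $H$ is split and elliptic and $\Lambda\in\cE^{st}(H)$, then
\[
\ip{\cT_H\Lambda,\delta(\cO,\eta)}
=\sum_{\cO_H\subset\cO}\eta(a(\cO_H))\,\ip{\Lambda,\delta(\cO_H,1)}.
\]
If $H$ is not split, the left side is zero.
\end{enumerate}
\end{Prop}

\subsection{$E_8$}

We use the notation of Section~\ref{sec:E8}.

\begin{Prop}\label{prop:E8}
Let $\Lambda$ be a stable virtual character of $H(k)$ with anti-discrete constituents.
\begin{enumerate}
\item The coefficient of $\pi(\eta)$ in $\cT_H\Lambda$ is $\eta(a)\,c(\Lambda)$.
\item If $c(\Lambda)\neq0$, then $\cT_H\Lambda$ has a tempered constituent.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{lem:test}
\leavevmode
\begin{enumerate}
\item There is a stable virtual character $\Xi$ of $H(k)$ with non-negative coefficients and
$c(\Xi)>0$, whose constituents are anti-discrete and trivial on $Z_H(k)$.
\item A pseudo-coefficient $\xi$ of $\Xi$ has zero transfer to every proper endoscopic group of
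$H$. It is a transfer of a function $\phi$ on $G(k)$ whose transfers to all other elliptic
endoscopic groups, including $G$, vanish. Only finitely many irreducible $\tau$ have
$\tr\tau(\phi)\ne0$.
\item An Iwahori-biinvariant function on $G(k)$ has a $Z_H(k)$-invariant transfer.
\item Over $\mathbb R$ or $\mathbb C$, a spherical function on $G$ transfers to the spherical
function on $H$ with the same spherical transform.
\end{enumerate}
\end{Lem}

\subsection{$E_6$ and $E_7$}

\begin{Lem}\label{lem:sc}
Let $G$ be split and simply connected of type $E_6$ or $E_7$, with center of order $d$ and adjoint
group $G'$. Assume that the residue field $\FF_q$ of $k$ is large.
\begin{enumerate}
\item Some supercuspidal representation of $G'(k)$ remains irreducible on $G(k)$.
\item If $q\equiv1\pmod{12}$, then some irreducible supercuspidal representation of $G'(k)$ pulls
back to $d$ copies of an irreducible representation of $G(k)$.
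\end{enumerate}
\end{Lem}

\part{The Cuspidal Spectrum of Groups of Type $E_n$}

\section{Cusp Forms in the $S_5$-Packet}

\subsection{The Method}

Let $G$, $a$, $v_0$, $v_1$ and $S$ be as in Theorem~\ref{thm:A}. Put $H=H_a$ and
$\Sigma=\{v_0,v_1\}\cup S$. Throughout, $W$ is the Weyl group of $G$.

Let $I^G_\Sigma$ be the distribution on $\prod_{v\in\Sigma}G(F_v)$ given by those terms of
$I^G_{disc}$ whose component at every $v\notin\Sigma$ is $\pi_v(1)$. Define $I^H_\Sigma$ in the
same way, using the terms that are spherical, with parameter in $Wh/2$, at every $v\notin\Sigma$.

We apply the trace formula with spherical functions outside $\Sigma$. These transfer to spherical
functions, by the fundamental lemma and Lemma~\ref{lem:test}(4). At $v_0$ we use the functions
$\phi$ and $\xi$ of Lemma~\ref{lem:test}(2). Then only $S^H_{disc}$ survives, both in the
stabilization for $G$ and in that for $H$. Therefore
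\begin{equation}\label{eq:TF}
I^G_\Sigma(\phi\otimes f)=\iota_F(H)\,I^H_\Sigma(\xi\otimes f^H),
\qquad\text{and}\qquad f'\mapsto I^H_\Sigma(\xi\otimes f')\ \text{ is stable}.
\end{equation}
The next two lemmas describe the representations on the two sides.

\begin{Lem}\label{lem:G}
Only the discrete spectrum of $G$ contributes to $I^G_\Sigma$.
\end{Lem}

\begin{proof}
Take a finite $v\notin\Sigma$. A representation unitarily induced from a proper parabolic subgroup
is semisimple. By Frobenius reciprocity, each of its constituents has an exponent with real part
zero along that subgroup. The anti-discrete representation $\pi_v(1)$ has no such exponent.
\end{proof}

\begin{Lem}\label{lem:H}
Let $\sigma$ contribute to $I^H_\Sigma$. If $H$ is of type $D_8$, assume that $\sigma$ is trivial
on $Z_H(\A)$. Then $\sigma$ contributes only through the discrete spectrum of $H$. For every finite
$v$, the component $\sigma_v$ is anti-discrete and lies in a finite set depending only on $v$.
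If $\sigma_v$ is spherical with parameter in $Wh/2$, then $\sigma_v=\sigma_v(1)$.
\end{Lem}

\begin{proof}
Suppose that $\sigma$ is a constituent of the representation induced from a unitary discrete
automorphic representation $\sigma_M$ of a Levi subgroup $M$, where $M=H$ is allowed. The simply
connected cover $M_1$ of the derived group of $M$ is a product of groups $SL_n$ and at most one
group $Spin_{2m}$ with $m\geq4$. Let $M_2$ be the corresponding product of groups $GL_n$ and
$SO_{2m}$.

Square-integrable automorphic forms on $M$ pull back to square-integrable forms on $M_1$. By our
assumption on the center, those coming from $\sigma_M$ are invariant under the adelic points of
the kernel of $M_1\to M_2$. Any such form is the pull-back of a form on $M_2$ that is
square-integrable modulo the center: at a sufficiently deep level, one extends it by zero to the
other connected components (compare \cite[Ch.~4]{HiS}). Hence there is a unitary discrete
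automorphic representation $\sigma'$ of $M_2(\A)$ such that, for every $v$, the pull-backs of
$\sigma'_v$ and $\sigma_{M,v}$ to $M_1(F_v)$ share a constituent.

By \cite{MW89} and \cite[Thm.~1.5.2]{Ar13}, $\sigma'$ has an Arthur parameter. It is built from
unitary cuspidal representations of general linear groups and an $\mathfrak{sl}_2$-triple in the
Lie algebra of $\widehat M$. Let $h'$ be the neutral element of this triple. At almost every $v$,
the parameter of $\sigma_{M,v}$ is then
\[
\lambda=h'/2+\nu ,
\]
where all standard coordinates of $\nu$ lie in $(-\frac12,\frac12)$, by \cite[Cor.~2.5]{JS}.

Since $\cO$ is even, $\lambda\in Wh/2$ is integral on all roots. On a factor $GL_n$, the
coordinates of $\nu$ thus differ by integers and have sum zero. On a factor $SO_{2m}$, they lie in
$\frac12\Z$. In both cases they vanish. So $h'$ is conjugate to $h$ in $\widehat G$, and the triple
has type $\cO$. Its centralizer is finite and contains $Z(\widehat M)$. Hence $M=H$, and the triple
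has type $\cO_a$.

If $H$ is of type $A_4\times A_4$, it follows that $\sigma$ is one-dimensional. If $H$ is of type
$D_8$, the parameter of $\sigma'$ is $\bigoplus_{n\in\{1,3,5,7\}}\chi_n\boxtimes\nu_n$. Here
$\chi_n^2=1$, and $\nu_n$ is the $n$-dimensional irreducible representation of Arthur's $SL_2$.
At a finite place there are finitely many such parameters. Their packets consist of the Aubert
duals of the members of a discrete $L$-packet; see \cite[\S7.1]{Ar13} and \cite{AGIKMS}. In both
cases $\sigma_v$ is anti-discrete and lies in a finite set.

Finally, let $\sigma_v$ be spherical with parameter in $Wh/2$. By (K2) applied to $D\sigma_v$, this
parameter comes from an orbit of $\widehat H$ contained in $\cO$. That orbit is $\cO_a$, so
$\sigma_v=\sigma_v(1)$.
\end{proof}

\subsection{Results for $E_8$}

For $\eta_S=(\eta_v)_{v\in S}$, put
\[
\pi(\eta_S)=\bigotimes_{v\in S}\pi_v(\eta_v)\otimes\bigotimes_{v\notin\Sigma}\pi_v(1).
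\]

\begin{Thm}\label{thm:exact}
There are an irreducible tempered representation $\tau_1$ of $G(F_{v_1})$ and a constant $b\ne0$
such that, for all $S$ and $\eta_S$,
\[
\sum_{\tau_0}\tr\tau_0(\phi)\ \mc\bigl(\tau_0\otimes\tau_1\otimes\pi(\eta_S)\bigr)
=b\prod_{v\in S}\eta_v(a).
\]
The sum is over the irreducible representations $\tau_0$ of $G(F_{v_0})$.
\end{Thm}

\begin{proof}
\emph{Step 1: a stable virtual character.}
Let $\Lambda_S$ be the part of $I^H_\Sigma(\xi\otimes\cdot)$ on which $Z_H(F_v)$ acts trivially for
all $v\in S$. A representation $\sigma$ contributing to it has trivial central character at $S$, at
$v_0$, and at all places outside $\Sigma$. In type $D_8$ we have $Z_H(F)=Z_H(F_{v_1})$, so the
central character is trivial at $v_1$ as well. Thus Lemma~\ref{lem:H} applies, and
\begin{equation}\label{eq:Lambda}
\Lambda_S=\sum_\sigma m(\sigma)\,\ip{\sigma_{v_0},\Xi}\ \sigma_{v_1}\otimes\bigotimes_{v\in S}\sigma_v ,
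\end{equation}
where $m(\sigma)$ is the discrete multiplicity. The sum is finite, and all the local components in
it are anti-discrete.

By \eqref{eq:TF}, $\Lambda_S$ is stable, since projection onto a central character preserves
stability. It is therefore a sum of tensor products of stable virtual characters with anti-discrete
constituents.

Let $c_v$ be the functional $c$ at the place $v$. The last assertion of Lemma~\ref{lem:H} gives
\begin{equation}\label{eq:contract}
\Bigl(\bigotimes_{v\in S}c_v\Bigr)\Lambda_S=\Lambda_\emptyset .
\end{equation}
The right side is a virtual character of $H(F_{v_1})$ that does not depend on $S$.

\emph{Step 2: non-vanishing.}
Anti-discrete representations are orthonormal, so $\ip{\sigma_{v_0},\Xi}$ is the coefficient of
$\sigma_{v_0}$ in $\Xi$. It is non-negative, and it is positive for $\sigma_{v_0}(1)$.

The everywhere spherical representation of $H(\A)$ with parameter $h/2$ occurs in the discrete
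spectrum, because $\cO_a$ is distinguished \cite[Thm.~2]{KO}. Hence \eqref{eq:Lambda} shows that
$c_{v_1}(\Lambda_\emptyset)>0$. By Proposition~\ref{prop:E8}(2), some tempered $\tau_1$ occurs in
$\cT_H\Lambda_\emptyset$ with a coefficient $b_1\neq0$.

\emph{Step 3: comparison of coefficients.}
In \eqref{eq:TF}, let $f$ be arbitrary at $v_1$ and Iwahori-biinvariant at the places of $S$. By
Lemma~\ref{lem:test}(3),
\[
I^G_\Sigma(\phi\otimes f)=\iota_F(H)\,(\cT_H\Lambda_S)(f).
\]
At each level, both sides are finite sums of characters. So the coefficients of
$\tau_1\otimes\bigotimes_{v\in S}\pi_v(\eta_v)$ on the two sides agree.

On the right, Proposition~\ref{prop:E8}(1) and \eqref{eq:contract} give the coefficient
$\iota_F(H)\,b_1\prod_{v\in S}\eta_v(a)$. On the left, Lemma~\ref{lem:G} gives the sum in the
statement with discrete multiplicities in place of $\mc$. These multiplicities are cuspidal because
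$\tau_1$ is tempered (\S\ref{ss:TF}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y$ consist of the representations $\tau_0\otimes\tau_1$ with $\tr\tau_0(\phi)\ne0$. It is
finite by Lemma~\ref{lem:test}(2). Theorem~\ref{thm:exact} and the triangle inequality give the
bound with $C=|b|/\sum_{\tau_0}|\tr\tau_0(\phi)|$.
\end{proof}

\section{Multiplicities Arising from the Adjoint Group}

\subsection{The Method}

Let $G$, $G'$ and $d$ be as in Lemma~\ref{lem:sc}. The quotient of $G'(\A)$ by $G'(F)$ and the
image of $G(\A)$ is the compact abelian group $X=\A^\times/F^\times(\A^\times)^d$.

\begin{Lem}\label{lem:res}
Let $\Pi$ be an irreducible space of cusp forms on $G'(\A)$. Assume that
$\Pi\otimes\omega\not\cong\Pi$ for every character $\omega\ne1$ of $X$. Then the pull-back of
functions to $G(\A)$ is injective on $\Pi$.
\end{Lem}

\begin{proof}
For $0\neq\varphi\in\Pi$, the function
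\[
g\longmapsto\int_{G(F)\backslash G(\A)}|\varphi(yg)|^2\,dy
\]
descends to a continuous function on $X$. Its Fourier coefficient at $\omega$ is a fixed positive
multiple of the Petersson product of $\varphi$ and $\omega\varphi$. This vanishes exactly when
$\omega\ne1$. So the function is a non-zero constant, and we evaluate it at $g=1$.
\end{proof}

\subsection{Results for $E_6$ and $E_7$}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $S$ be a non-empty finite set of places to which Lemma~\ref{lem:sc}(2) applies. Only finitely
many characters $\omega\ne1$ of $X$ are unramified at all finite places outside $S$. Choose a finite
set $S'$ of other finite places, with large residue fields, such that each of these characters is
non-trivial at some place of $S'$.

There is a cuspidal representation $\Pi$ of $G'(\A)$ with the components of Lemma~\ref{lem:sc}(2)
at $S$, with those of Lemma~\ref{lem:sc}(1) at $S'$, and unramified at all other finite places. To
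obtain it, form the Poincar\'e series of a product of matrix coefficients at $S\cup S'$, unit
elements at the other finite places, and an Archimedean function of small support.

Suppose that $\Pi\otimes\omega\cong\Pi$. Then $\omega$ is unramified at the finite places outside
$S\cup S'$. It is trivial at each $v\in S'$, because $\Pi_v$ is irreducible on $G(F_v)$. Hence
$\omega=1$. By Lemma~\ref{lem:res}, $\Pi$ embeds in the space of cusp forms on $G(\A)$. Each
irreducible constituent of $\Pi$ under $G(\A)$ has multiplicity at least $d^{|S|}$, and $|S|$ is
arbitrary.
\end{proof}

\appendix
\section{Local Calculations}\label{app}

\subsection{Arbitrary Split Groups}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We use induction on $\dim G$. Assertion (1) implies that
$\pr\delta(\cO,\eta)-\dim\eta\cdot\pr\delta(\cO,1)$ has norm zero. Thus it implies
\begin{equation}\label{eq:dim}
\ip{\Lambda,\delta(\cO,\eta)}=\dim\eta\cdot\ip{\Lambda,\delta(\cO,1)}
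\qquad(\Lambda\in\cE^{st}(G)),
\end{equation}
which is (2) for $H=G$. It suffices to prove (2) for $H\neq G$, and then to deduce (1).

\emph{Step 1: proof of (2).}
For a virtual character $\Theta$ of $G$, $H$ or $T$, let $\Theta[\cO]$ be the part formed by the
real constituents with parameter in $Wh/2$. This operation commutes with $r_T$. If $H$ is not split,
then $(\cT_H\Lambda)[\cO]=0$ by (E2) and (K1).

Let $H$ be split. By (K2), Mal'cev's theorem and \eqref{eq:dim} for $H$,
\[
\Lambda[\cO]=\sum_{\cO_H\subset\cO}\ip{\Lambda,\delta(\cO_H,1)}\ \Theta(\cO_H),
\qquad \Theta(\cO_H)=\sum_{\eta}\dim\eta\cdot\delta(\cO_H,\eta).
\]
Fix $\cO_H$ and choose the triple in the Lie algebra of $\widehat H$. The fixed locus of $s$ in the
flag variety of $\widehat G$ is a disjoint union of copies of the flag variety of $\widehat H$, one
for each $w$ with $w\Phi_H^+\subset\Phi_G^+$. On the copy indexed by $w$, the two abstract Cartan
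subalgebras are identified by $w$. Consequently
\[
\cB(\lambda)^s=\bigsqcup_w\cB_H(w^{-1}\lambda).
\]
Apply (K2) to $H$ with the identity element, and to $G$ with the element $s$. This gives
\[
\sum_ww\cdot r_T\Theta(\cO_H)=\sum_\eta\eta(a(\cO_H))\,r_T\delta(\cO,\eta).
\]
By (E2) and (K1), we conclude that
\[
(\cT_H\Lambda)[\cO]=\sum_{\cO_H\subset\cO}\ip{\Lambda,\delta(\cO_H,1)}
\sum_\eta\eta(a(\cO_H))\,\delta(\cO,\eta).
\]
Since $\cT_H\Lambda$ is tempered, this proves (2).

\emph{Step 2: proof of (1).}
For split $H\ne G$, assertion (2) says that
\[
\cT_H^*\delta(\cO,\eta)=\sum_{\cO_H\subset\cO}\eta(a(\cO_H))\,\pr\delta(\cO_H,1).
\]
For non-split $H$ the left side is zero. By (1) for $H$, the number
$\iota(H)\ip{\cT_H^*\delta(\cO,\eta),\cT_H^*\delta(\cO',\eta')}$ vanishes if $\cO\ne\cO'$.
If $\cO=\cO'$, it equals
\begin{equation}\label{eq:term}
\sum_{\cO_H\subset\cO}\frac{\iota(H)}{|A_{\cO_H}|}\ \eta(a(\cO_H))\,\eta'(a(\cO_H)).
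\end{equation}

Conjugacy classes of $A_\cO$ classify the pairs consisting of an element $s\in\widehat G_{ad}$ and a
triple of type $\cO$ that it centralizes, up to conjugacy. Every such $s$ has semisimple
centralizer, since $\cO$ is distinguished. So the class of $a\in A_\cO$ corresponds to one split
elliptic datum $H$ and one $\Out(H)$-orbit of orbits $\cO_H$.

The stabilizer of $\cO_H$ in $\Out(H)$ is the image of $Z_{A_\cO}(a)$. The kernel of this map is the
centralizer of the triple in $\widehat H/Z(\widehat G)$, which has order
$|A_{\cO_H}|\,|Z(\widehat H)/Z(\widehat G)|$. Thus the $\Out(H)$-orbit has
\[
\frac{|A_{\cO_H}|}{\iota(H)\,|Z_{A_\cO}(a)|}
\]
elements. The sum of \eqref{eq:term} over all $H\ne G$ is therefore
\[
\frac1{|A_\cO|}\sum_{a\ne1}\eta(a)\eta'(a)
=\ip{\delta(\cO,\eta),\delta(\cO,\eta')}-\frac{\dim\eta\,\dim\eta'}{|A_\cO|}.
\]
The term $H=G$ in the identity of (E1) is $\pr$, so (1) follows.
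\end{proof}

\subsection{$E_8$}

\begin{proof}[Proof of Proposition~\ref{prop:E8}]
We have $D\Lambda\in\cE^{st}(H)$ and $\ip{D\Lambda,\delta(\cO_a,1)}=c(\Lambda)$. Put
$\Theta=\cT_HD\Lambda\in\cE(G)$, so that $\cT_H\Lambda=D\Theta$.
Proposition~\ref{prop:stable}(2) gives
\begin{equation}\label{eq:Theta}
\ip{\Theta,\delta(\cO,\eta)}=\eta(a)\,c(\Lambda),
\end{equation}
which proves (1).

For (2), let $g=(12345)$ and let $\St$ be the Steinberg representation of $H_g(k)$, which is stable.
Define
\[
R=\cT_{H_g}\St-\sum_{\eta\ne\sgn}\eta(g)\,\delta(\cO,\eta)\ \in\ \cE(G).
\]

We claim that $r_MR=0$ for every proper Levi subgroup $M$. The prime $5$ is good for every such
$M$, so the centralizer in $\widehat M$ of an element of order $5$ is a Levi subgroup. The transfers
to $M$ in (E2) are therefore parabolic inductions. The Jacquet modules of $\St$ are real, and hence
all constituents of $r_MR$ are real. Step 1 of the previous proof shows that $r_TR=0$. The claim now
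follows from (K1).

It follows that $DR=R$. For each constituent $\pi$ of $R$, both $\pi$ and $\pm D\pi$ are then
tempered. The real exponents of $\pi$ lie in the closed positive obtuse cone and in its negative, so
they vanish. Thus every constituent of $R$ has unitary cuspidal support.

By (E1), $\ip{\Theta,\cT_{H_g}\St}$ is zero if $a=(12)(34)$, and equals $5c(\Lambda)$ if $a=g$. In
both cases it equals $c(\Lambda)\sum_\eta\eta(a)\eta(g)$, where the sum is over all seven irreducible
characters of $S_5$. Subtracting the six terms given by \eqref{eq:Theta}, we get
\[
\ip{\Theta,R}=\sgn(a)\sgn(g)\,c(\Lambda)=c(\Lambda)\neq0 .
\]
So some constituent $\pi'$ of $\Theta$ has the same cuspidal support as a constituent of $R$. Then
$\pm D\pi'$ is a constituent of $\cT_H\Lambda$ with unitary cuspidal support, and it is tempered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
(1) In type $A_4\times A_4$, take the trivial representation.

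In type $D_8$, start from the stable character of $SO_{16}(k)$ attached in
\cite[Thm.~2.2.1]{Ar13} to the parameter $\nu_1\oplus\nu_3\oplus\nu_5\oplus\nu_7$. Its coefficients
are non-negative, because this parameter is trivial on $-1\in SL_2$. Its constituents are
anti-discrete and include the spherical representation \cite[\S7.1]{Ar13}. Pull it back to
$Spin_{16}(k)$ and keep the part with trivial central character. The result descends to the image
$H^+$ of $Spin_{16}(k)$ in $H(k)$. Let $\Xi$ be its induction to $H(k)$.

The subgroup $H^+$ has finite index and is the common kernel of the characters of $H(k)$, so it is a
union of stable classes. The character of $\Xi$ vanishes outside $H^+$, and on $H^+$ it is a multiple
of a stable function. Hence $\Xi$ is stable. It contains $\sigma(1)$ by Frobenius reciprocity.

(2) The function $\xi$ is also a pseudo-coefficient of $D\Xi\in\cE^{st}(H)$. By (E1), its transfers
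to proper elliptic endoscopic groups vanish. Its transfers to non-elliptic ones vanish because it is
cuspidal. Let $\phi$ be a pseudo-coefficient of $\iota(H)\cT_HD\Xi$. By (E1) it has the stated
transfers. If $\tr\tau(\phi)\ne0$, then $\tau$ has the cuspidal support of a constituent of
$\cT_HD\Xi$, which leaves finitely many possibilities.

(3) Let $f$ be Iwahori-biinvariant. Let $\Lambda$ be a stable virtual character on which the finite
group $Z_H(k)$ acts by a non-trivial character. Then $r_T\Lambda$ contains no unramified character.
By (E2) and (K1), $\cT_H\Lambda$ has no Iwahori-spherical constituent, so $\Lambda(f^H)=0$. Thus all
stable virtual characters agree on $f^H$ and on its average over $Z_H(k)$. By (E1), this average is
also a transfer of $f$.

(4) Let $f$ be spherical. By Shelstad's character identities \cite{Sh}, the stable character of a
tempered parameter $\varphi$ of $H$ transfers to a combination of the members of the $L$-packet of
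$G$ with the same parameter. That packet has a spherical member exactly when $\varphi$ is the
parameter of a spherical principal series. In that case the transfer is the corresponding principal
series of $G$. So all stable tempered characters agree on $f^H$ and on the spherical function with
the same transform as $f$. The stable orbital integrals of these two functions are therefore equal.
\end{proof}

\subsection{$E_6$ and $E_7$}

\begin{proof}[Proof of Lemma~\ref{lem:sc}]
Let $x$ be the vertex of the fundamental alcove attached to the branch node. Let $K\subset G(k)$ and
$K'\subset G'(k)$ be its parahoric subgroups, and let $K^+$ be its stabilizer in $G'(k)$. Every
symmetry of the extended Dynkin diagram fixes the branch node. Hence $K^+/K'$ is cyclic of order $d$,
and $K^+$ surjects onto the cokernel of $G(k)\to G'(k)$. Choose a generator $r$ of $K^+/K'$ that
normalizes the split torus.

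The reductive quotient $L$ of $K'$ has root system $\Phi_x$ of type $A_2^3$ or
$A_3\times A_1\times A_3$. The element $r$ permutes the $d$ isomorphic factors cyclically.

By \cite{MP}, if $\rho^+$ is an irreducible representation of $K^+$ containing a cuspidal
representation of $L(\FF_q)$, then $\ind_{K^+}^{G'(k)}\rho^+$ is irreducible and supercuspidal. The
same holds for $K$ and $G(k)$. By Mackey's formula, the pull-back of $\ind_{K^+}^{G'(k)}\rho^+$ to
$G(k)$ is $\ind_K^{G(k)}(\rho^+|_K)$.

For large $q$, each $PGL_n(\FF_q)$ with $2\le n\le4$ has a cuspidal representation that stays
irreducible on $SL_n(\FF_q)$. Take a tensor product of these, using $r$-conjugate representations on
the permuted factors. This gives an $r$-invariant cuspidal representation $\rho_0$ of $L(\FF_q)$ that
is irreducible on the simply connected cover of $L$. Any extension of $\rho_0$ to $K^+$ proves (1).

Now let $q\equiv1\pmod{12}$. Let $P\supset Q$ be the coweight and coroot lattices, and identify roots
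with coroots. The group $P/\Z\Phi_x$ has exponent dividing $12$. So there is an $r$-equivariant
surjection
\[
L(\FF_q)\longrightarrow(P/\Z\Phi_x)\otimes\FF_q^\times\cong P/\Z\Phi_x .
\]
It is trivial on the simply connected cover, and it maps the image of $K$ into $Q/\Z\Phi_x$. Let
$\zeta$ be the character of $L(\FF_q)$ given by $\mu\mapsto e^{2\pi i(\mu,x)}$ on $P/\Z\Phi_x$.

The element $r$ fixes $x$, and its translation part lies in $P\setminus Q$. Hence $\zeta^r/\zeta$ is
non-trivial on $P$ and trivial on $Q$. Put $\rho=\rho_0\otimes\zeta$. Then $\rho^r\not\cong\rho$,
since $\rho$ is irreducible on the kernel of $\zeta^r/\zeta$. On the other hand,
$\rho^r|_K\cong\rho|_K$. So $\rho^+=\operatorname{Ind}_{K'}^{K^+}\rho$ is irreducible, and
$\rho^+|_K$ is a sum of $d$ copies of $\rho|_K$. This proves (2).
\end{proof}

\end{document}
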